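\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\half}[1]{\tfrac{#1}{2}}
\newcommand{\cl}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
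\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title[Theta liftings and positivity]{Theta liftings of tempered representations of $\U(p,q)$ \\ and positivity of matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Atobe's non-vanishing criterion for the theta lifts of
tempered representations of $\U(p,q)$ to $\U(R,S)$.
It makes no use of the local Gan--Gross--Prasad conjecture.
We recast the criterion as the condition that a lattice path stays between two lines,
and we construct the lifts by adding one oscillator representation at a time,
using an integral with positive integrand.
One degenerate case of the original statement is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the first occurrence of tempered representations
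in the theta correspondence for real unitary groups.
The problem and its history are recalled in \S \ref{motivation}.
In \S \ref{criterion} we state the answer for discrete series,
and in \S \ref{vs} we compare our proof with the earlier one.

\subsection{Motivation}\label{motivation}
A global theta lift can be nonzero only if all of its local counterparts are,
and the Rallis inner product formula goes far towards a converse (see \cite{GQT}).
At a real place, for unitary groups, this leads to the following question.

\begin{problem}\label{prob}
Given an irreducible tempered representation $\pi$ of $\U(p,q)$,
find all $(R,S)$ for which the theta lift $\Theta_{R,S}(\pi)$ to $\U(R,S)$ is nonzero.
\end{problem}

Put $n=p+q$ and $m=R+S$.
Li \cite{Li} proved non-vanishing for sufficiently regular discrete series when $m \geq n$.
Paul settled the cases $|m-n| \leq 1$ in \cite{P1}, \cite{P3},
and some towers for discrete series in \cite{P2}.
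Atobe \cite[Theorem 4.2]{At} answered Problem \ref{prob} in general,
assuming the local Gan--Gross--Prasad conjecture.
That conjecture is now a theorem in the tempered case,
through the work of Beuzart-Plessis \cite{BP}, He \cite{He} and Xue \cite{X}.
Ichino \cite{I} adapted Atobe's induction, again with this conjecture as input,
in his determination of the lifts themselves.

\subsection{The criterion}\label{criterion}
Let the splitting of the metaplectic cover over $\U(p,q)$ be the one attached to
the character $\chi_V(z) = (z/|z|)^\nu$, where $\nu \equiv m \bmod 2$.

\begin{defi}
Let $\pi$ be a discrete series representation of $\U(p,q)$.
Write its Harish-Chandra parameter, with $\nu/2$ subtracted from each entry,
as $(\alpha_1, \dots, \alpha_p; \beta_1, \dots, \beta_q)$.
For $a \in \Z + \half{m-n}$, put
\[
r(a) = \#\{i \ |\ \alpha_i > a\} + \#\{j \ |\ \beta_j < a\}, \qquad s(a) = n-r(a).
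\]
\end{defi}

By \cite{P1}, $(r(a),s(a))$ is the signature to which a determinant twist of $\pi$ lifts in equal rank.
These signatures determine all the others.

\begin{thm}[Theorem \ref{main} for discrete series]\label{intro.main}
Put $w = |m-n|/2$, and let $a$ run over $-w, -w+1, \dots, w$.
\begin{enumerate}
\item
For $m \geq n$, we have $\Theta_{R,S}(\pi) \neq 0$ if and only if
$R \geq \max_a r(a)$ and $S \geq \max_a s(a)$.
\item
For $m \leq n$, we have $\Theta_{R,S}(\pi) \neq 0$ if and only if
$R \geq \min_a r(a)$ and $S \geq \min_a s(a)$.
\end{enumerate}
\end{thm}

The statement for tempered representations has the same shape.

\begin{example}
Take $\nu=0$ and the parameter $(6,5,4,-8;\, 3,1,0,-3,-7)$ for $\U(4,5)$,
which is worked out in \cite[\S 1.2]{At}.
The pair $(\max r(a), \max s(a))$ equals $(6,4)$ for $m=10$,
$(7,4)$ for $m=12,14$, $(8,5)$ for $16 \leq m \leq 22$, and $(8,6)$ for $m \geq 24$.
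The only nonzero lift with $m<9$ is $\Theta_{5,3}(\pi)$.
\end{example}

From Theorem \ref{main} we deduce Atobe's theorem in its original terms,
for all tempered representations (Theorem \ref{atobe}).
In one case, which does not occur for discrete series,
the bound stated in the arXiv version of \cite{At} has to be lowered by one.
Remark \ref{correction} gives a counterexample to the uncorrected bound.

\subsection{The present proof v.s.\ the earlier one}\label{vs}
The hard direction is non-vanishing.
In \cite{At}, one finds a discrete series representation of $\U(p+1,q)$
whose restriction has $\pi$ as a quotient.
Its parameter is built in eleven cases (\cite[Lemmas 5.1--5.3]{At}),
and the restriction property comes from the Gan--Gross--Prasad conjecture.

We keep the group fixed and lower $R$ instead.
If the path $a \mapsto r(a)$ touches both lines $r=R$ and $r=n-S$,
then $(R,S)$ is the only candidate of dimension $m$, and there is nothing to construct.
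Otherwise, by symmetry, it misses the upper line.
We then move every entry of the parameter by $\half{1}$ to get a representation $\pi'$
which satisfies the criterion for $(R-1,S)$.
The representation $\pi$ is a quotient of $\pi' \otimes \omega$, where $\omega$ is the oscillator representation,
because the relevant integral of matrix coefficients has a positive integrand.

The positivity is not new.
It goes back to Flensted-Jensen \cite{FJ}.
It was applied to theta lifts by Li \cite{Li} and to restrictions by Harris--Li \cite{HL},
and was studied in general by Sun \cite{S1}, \cite{S2}.
We prove the case we need in Appendix \ref{app}.
Li's argument requires the lowest $K$-type of $\pi$ to occur in the joint harmonics,
which can fail when the lift is nonzero.
We get around this by alternating the step above with parabolic induction.
This induction and the formulation by paths are the contributions of this paper.
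Our vanishing argument is that of \cite[Theorem 3.14]{P2} and \cite[\S 5.3]{At},
which needs no case distinction beyond one choice in the new formulation.
Treating $m<n$ by the conservation relation also follows \cite{At}.
The results on theta lifts that we quote are listed in \S \ref{theta}.
All of them predate \cite{At}, and they come from the sources used there.
An unpublished manuscript of Xue on the theta correspondence for real unitary groups
is mentioned in \cite[\S 1.6]{J}; we have not seen it.

\subsection*{Organization of this paper}
In \S \ref{parameter} we attach a path to each tempered representation.
The quoted results on theta lifts are collected in \S \ref{theta}.
The two forms of the criterion are stated in \S \ref{result} and proved in \S \ref{proof}.
Appendix \ref{app} treats positivity.

\subsection*{Notation}
Let $G = \U(p,q)$, with maximal compact subgroup $K = \U(p) \times \U(q)$
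and Cartan decomposition $G = \exp(\pp_0)K$.
The complexified Lie algebras are $\g$ and $\kk$.
Let $\cl{G}$ be the double cover on which ${\det}^{1/2}$ is defined.
A representation means a $(\g, \cl{K})$-module,
and a tempered representation is always irreducible.
For $\alpha \in \half{1}\Z$, put $\chi_{2\alpha}(z) = (z/|z|)^{2\alpha}$.
The symbol $\Ind$ denotes normalized induction from a parabolic subgroup with Levi factor
$(\C^\times)^d \times \cl{\U}(p-d,q-d)$.

\section{Classification of tempered representations of $\U(p,q)$}\label{parameter}
This section recalls the classification and defines the path.

\subsection{Limits of discrete series}
A \emph{signed sequence} is a list $x = ((\lam_1,\ep_1), \dots, (\lam_n,\ep_n))$
in which $\lam_1 \geq \dots \geq \lam_n$ lie in one coset of $\Z$ in $\half{1}\Z$,
$\ep_i = \pm1$, and $\ep_i \neq \ep_{i+1}$ whenever $\lam_i = \lam_{i+1}$.
The terms with $\lam_i = \alpha$ form the \emph{block} at $\alpha$.

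Realize $G$ as the isometry group of $\diag(\ep_1, \dots, \ep_n)$,
and take the upper triangular roots of the diagonal torus as positive.
Let $\pi(x)$ be the limit of discrete series of $\cl{G}$ with this positive system
and Harish-Chandra parameter $\lam = (\lam_i)$; discrete series are included.
Its lowest $\cl{K}$-type has multiplicity one and highest weight $\Lam = \lam+\rho-2\rho_c$,
where $\rho$ and $\rho_c$ are the half sums of the positive roots and of the positive compact roots.
Explicitly,
\begin{equation}\label{LKT}
\Lam_i = \lam_i + \frac{\ep_i}{2}\Bigl(\sum_{j<i}\ep_j - \sum_{j>i}\ep_j\Bigr).
\end{equation}
If $i'$ is the first index after $i$ with $\ep_{i'} = \ep_i$, then
\begin{equation}\label{gap}
\Lam_i - \Lam_{i'} = \lam_i - \lam_{i'} + (i'-i) - 2.
\end{equation}

\subsection{Tempered representations and $L$-parameters}
For a tempered representation $\pi$ of $\cl{G}$, put
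$L = \Z+\half{n-1}$ if $\pi$ factors through $G$, and $L = \Z+\half{n}$ otherwise.

\begin{thm}[\cite{KZ}; see also {\cite[\S 3]{I}}]\label{KZ}
\begin{enumerate}
\item
Let $x$ be a signed sequence of length $n-2d$ with entries in $L$, and let
$\xi_1, \dots, \xi_d$ be unitary characters of $\C^\times$ outside $\{\chi_{2\alpha}\ |\ \alpha \in L\}$.
Then $\Ind(\xi_1 \otimes \dots \otimes \xi_d \otimes \pi(x))$ is irreducible and tempered.
Every tempered $\pi$ has this form, and we call $(x,d)$ the data of $\pi$.
\item
Suppose that $\lam_i = \lam_{i+1}$ in $x$, and delete these two terms to get $x_0$.
Then $\Ind(\chi_{2\lam_i} \otimes \pi(x_0))$ equals $\pi(x)$ if the block at $\lam_i$ has at least three terms.
If it has two terms, this representation is $\pi(x) \oplus \pi(x^*)$,
where $x^*$ is $x$ with $\ep_i$ and $\ep_{i+1}$ interchanged.
\item
Tensoring with ${\det}^a$ adds $a$ to each $\lam_i$.
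Passing to the contragredient $\pi^\vee$ reverses the order of the terms of $x$ and negates each $\lam_i$.
\end{enumerate}
\end{thm}

If $\pi$ factors through $G$, its $L$-parameter $(\phi,\eta)$ in the normalization of \cite{At} is
\begin{equation}\label{LLC}
\phi = \bigoplus_i \chi_{2\lam_i} \oplus \bigoplus_j (\xi_j \oplus {}^c\xi_j^{-1}),
\qquad \eta(e_{2\lam_i}) = (-1)^{i-1}\ep_i.
\end{equation}
Here ${}^c\xi(z) = \xi(\overline{z})$, and $e_{2\alpha}$ is the generator of the component group attached to $\chi_{2\alpha}$.
See \cite[Appendix A]{At} for discrete series, and \cite{MR}, \cite{I} in general.
We need \eqref{LLC} only to translate the criterion into Atobe's terms.

\subsection{The path}
\begin{defi}\label{path}
Let $\pi$ have data $(x,d)$.
Put $N = n-2d$, $\lam_0 = +\infty$ and $\lam_{N+1} = -\infty$.
\begin{enumerate}
\item
For $0 \leq j \leq N$, put
\[
r_j = d + \#\{i \leq j\ |\ \ep_i = +1\} + \#\{i > j\ |\ \ep_i = -1\}, \qquad s_j = n-r_j.
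\]
\item
Let $w \in L+\half{1}$ be non-negative.
The index $j$ is $w$-\emph{visible} if $\lam_j > -w$ and $\lam_{j+1} < w$.
\item
Let $r^+(w)$ and $r^-(w)$ be the maximum and the minimum of $r_j$ over the $w$-visible $j$.
Define $s^\pm(w)$ in the same way, so that $s^\pm(w) = n-r^\mp(w)$.
\end{enumerate}
\end{defi}

Thus $(r_j)$ is a path with steps $r_j-r_{j-1} = \ep_j$.
Its visible part consists of the steps with $|\lam_j|<w$, and is a single point if there are none.
Replacing $\pi$ by $\pi^\vee$ interchanges $r^\pm(w)$ with $s^\pm(w)$.

\begin{lem}\label{range}
\begin{enumerate}
\item
We have $r^+(w+1) \leq r^+(w)+1$ and $s^+(w+1) \leq s^+(w)+1$.
\item
We have $r^+(w)-r^-(w) \leq 2w$.
Equality holds if and only if the blocks at the $2w$ points of $L \cap (-w,w)$ are all non-empty,
all except possibly the two outermost have odd size,
and at each junction of two of them the two adjacent signs are equal.
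\end{enumerate}
\end{lem}
\begin{proof}
Signs alternate within a block.
So along a non-empty block the path oscillates in one unit interval,
and it finishes at the end opposite to its start exactly when the size is odd.
Part (1) follows, since enlarging $w$ by one adds one block at each end.
The visible path is covered by at most $2w$ such intervals, and consecutive ones meet.
Hence its range is at most $2w$, with equality exactly when there are $2w$ intervals arranged monotonically.
This is the stated condition.
\end{proof}

\section{Theta liftings}\label{theta}
Here we fix the normalization of the Weil representation and state the results we quote.

\subsection{The Weil representation}
Let $\omega = \C[z_1, \dots, z_p, z'_1, \dots, z'_q]$ be the Fock model of the oscillator representation of $\cl{G}$,
normalized as in \cite[\S 1.4]{P1}.
It is unitary, and the polynomials of degree $f$ in the $z_i$ alone form the $\cl{K}$-type
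\[
\sigma_f = ({\det}^{1/2} \otimes \Sym^f\C^p) \boxtimes {\det}^{-1/2}.
\]
Put $\omega_{R,S} = \omega^{\otimes R} \otimes \overline{\omega}^{\otimes S}$.
With Kudla's splitting \cite{Ku2} for $\chi_V = \chi_\nu$,
the Weil representation of $\U(p,q) \times \U(R,S)$ restricts to
$\omega_{R,S} \otimes {\det}^{\nu/2}$ on $G$.

From now on we replace $\pi$ by $\pi \otimes {\det}^{-\nu/2}$.
So $\pi$ is a representation of $\cl{G}$ with $L = \Z+\half{m-n-1}$, and
\[
\Theta_{R,S}(\pi) \neq 0 \iff \text{$\pi$ is a quotient of $\omega_{R,S}$}.
\]
We put $\Theta_{R,S}(\pi) = 0$ if $R$ or $S$ is negative.
Complex conjugation shows that $\Theta_{R,S}(\pi) \neq 0$ if and only if $\Theta_{S,R}(\pi^\vee) \neq 0$.

\subsection{Basic properties}
In the next four statements, $\pi$ and $\pi_0$ are tempered.

\begin{prop}[Tower property \cite{Ku1}]\label{tower}
$\Theta_{R,S}(\pi) \neq 0$ implies $\Theta_{R+1,S+1}(\pi) \neq 0$.
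\end{prop}

\begin{thm}[Conservation relation \cite{SZ}]\label{CR}
The differences $R-S$ of the given parity fall into two classes modulo $4$.
Let $m_+$ and $m_-$ be the least values of $R+S$ with $\Theta_{R,S}(\pi) \neq 0$ in the two classes.
Then $m_+ + m_- = 2n+2$.
\end{thm}

\begin{prop}[Induction principle {\cite[Theorem 4.5.5]{P1}}]\label{IP}
Let $\pi_0$ be a representation of $\cl{\U}(p-1,q-1)$ with $\Theta_{R-1,S-1}(\pi_0) \neq 0$,
and let $\xi$ be a unitary character of $\C^\times$.
Then $\Theta_{R,S}$ is nonzero on some irreducible constituent of $\Ind(\xi \otimes \pi_0)$.
\end{prop}

\begin{prop}[{\cite[Lemma 3.1]{P2}}]\label{char}
If ${\det}^a$ is a quotient of $\omega_{R,S}$ and $R-S > 2|a|$, then $S \geq n$.
\end{prop}

\subsection{Equal rank and almost equal rank}
In the notation of Definition \ref{path}, the part of Paul's results that we need reads as follows.

\begin{thm}[{\cite[Theorem 6.1]{P1}, \cite[Theorem 3.4]{P3}}]\label{paul}
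Let $\pi$ be tempered with data $(x,d)$.
\begin{enumerate}
\item
If $a \in L+\half{1}$ and $\lam_j > a > \lam_{j+1}$,
then $\pi \otimes {\det}^{-a}$ is a quotient of $\omega_{r_j,s_j}$.
\item
If $a = \lam_j$ with $1 \leq j \leq N$, then $\pi \otimes {\det}^{-a}$ is a quotient of $\omega_{R_0,S_0}$,
where $R_0 = \min\{r_{j-1},r_j\}$ and $S_0 = \min\{s_{j-1},s_j\}$.
Here $R_0+S_0 = n-1$.
\end{enumerate}
\end{thm}

\section{The main result}\label{result}
We state the criterion first in terms of the path and then in terms of $L$-parameters.

\subsection{The criterion in terms of the path}
\begin{thm}\label{main}
Let $R,S$ be integers, and put $m = R+S$ and $w = |m-n|/2$.
Let $\pi$ be a tempered representation of $\cl{G}$ with $L = \Z+\half{m-n-1}$.
\begin{enumerate}
\item
For $m \geq n$, we have $\Theta_{R,S}(\pi) \neq 0$ if and only if $R \geq r^+(w)$ and $S \geq s^+(w)$.
\item
For $m \leq n$, we have $\Theta_{R,S}(\pi) \neq 0$ if and only if $R \geq r^-(w)$ and $S \geq s^-(w)$.
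\end{enumerate}
\end{thm}

By Lemma \ref{range}, $r^-(w)+s^-(w) \geq n-2w$.
So the condition in (2) says that $r^+(w)-r^-(w) = 2w$ and $(R,S) = (r^-(w),s^-(w))$.

\subsection{Atobe's formulation}
Let $(\phi,\eta)$ be the $L$-parameter of the representation $\pi \otimes {\det}^{\nu/2}$ of $G$.
For $\alpha \in L$, let $\mu(\alpha)$ be the multiplicity of $\chi_V\chi_{2\alpha}$ in $\phi$.
If $\mu(\alpha)>0$, let $\eta(\alpha)$ be the value of $\eta$ at the corresponding generator, and put
\[
\ep(\alpha) = (-1)^{\#\{\beta>\alpha\ |\ \mu(\beta) \text{ is odd}\}}\, \eta(\alpha).
\]
We say that $\eta$ \emph{alternates} on a segment of $L$ if it takes opposite values at neighbouring points.
The invariants of \cite[Definition 4.1]{At} are the following.

\begin{defi}\label{def}
\begin{enumerate}
\item
Let $k \geq -1$ be the largest integer with $k \equiv m-n \bmod 2$ such that
$\mu$ is odd and $\eta$ alternates on $\{\alpha \in L\ |\ |\alpha| \leq \half{k-1}\}$.
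\item
Put $2v = n-\#\{\alpha\ |\ \mu(\alpha) \text{ is odd}\}$.
Let $r-v$ (resp.\ $s-v$) be the number of $\alpha$ with $\mu(\alpha)$ odd, $|\alpha| \geq \half{k+1}$
and $\ep(\alpha)\alpha>0$ (resp.\ $\ep(\alpha)\alpha<0$).
\item
Let $X$ consist of the pairs $(\alpha,\ep(\alpha))$ with $\mu(\alpha)$ odd,
together with both $(\alpha,+1)$ and $(\alpha,-1)$ whenever $\mu(\alpha)>0$ is even and $\ep(\alpha) = -1$.
\item
Delete from $X$ all couples $(\beta,+1), (\beta',-1)$ such that
$\beta>\beta'$ are neighbours among the first coordinates present,
$\beta\beta' \geq 0$, and $|\beta|, |\beta'| \geq \half{k+1}$.
Repeat until no such couple remains, and call the result $X^{(\infty)}$.
\item
For $\epsilon = \pm1$ and $T \in \Z$, put
$\CC^\epsilon(T) = \{(\alpha,\epsilon) \in X^{(\infty)}\ |\ 0 \leq \epsilon\alpha+\half{k-1} < T\}$.
\end{enumerate}
We also put $e=1$ if $k=-1$ and $(0,\pm1) \in X$, and $e=0$ otherwise.
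\end{defi}

\begin{thm}\label{atobe}
Let $\pi$ be tempered, and let $l$ and $t \geq 1$ be integers.
\begin{enumerate}
\item
Let $k=-1$.
Then $\Theta_{r+2t+l+1,s+l}(\pi) \neq 0$ if and only if
$l \geq 0$ and $\#\CC^\epsilon(t+l) \leq l-e$ for both $\epsilon$.
Also, $\Theta_{r+l+1,s+l}(\pi) \neq 0$ if and only if $l \geq l_0$, where
\[
l_0 = \begin{cases}
0 & \text{if $\mu(0)=0$},\\
-1 & \text{if $\mu(0)>0$ and $e=0$},\\
1 & \text{if $e=1$}.
\end{cases}
\]
\item
Let $k \geq 0$.
Then $\Theta_{r+2t+l,s+l}(\pi) \neq 0$ if and only if
$l \geq k$ and $\#\CC^\epsilon(t+l) \leq l$ for both $\epsilon$.
Also, $\Theta_{r+l,s+l}(\pi) \neq 0$ if and only if $l \geq l_0$.
Here $l_0=-1$ if $\mu(\half{k+1})$ and $\mu(-\half{k+1})$ are positive, at least one of them is even,
and $\eta$ alternates on $\{|\alpha| \leq \half{k+1}\}$.
Otherwise $l_0=0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{correction}
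This is \cite[Theorem 4.2]{At} without the Gan--Gross--Prasad hypothesis,
except that the arXiv version has $l$ in place of $l-e$ in (1).
The term $e$ is necessary.
For $G = \U(1,1)$ and $x = ((0,-1),(0,+1))$ we have $k=-1$, $r=s=e=1$ and $\CC^\epsilon(T) = \emptyset$.
Without $e$, the case $(t,l) = (1,0)$ would make $\pi(x)$ a quotient of $\omega_{4,1}$.
It is a quotient of $\omega_{0,1}$ by Theorem \ref{paul} (2).
The trivial representation would then be a quotient of
$\omega_{4,1} \otimes \overline{\omega_{0,1}} = \omega_{5,1}$, contrary to Proposition \ref{char}.
The sufficient condition $(S)_{-1,t,l}$ in \cite[\S 5.2]{At} agrees with the corrected bound.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{atobe}}\label{proof}
The inductive step is constructed in \S \ref{find}.
We prove Theorem \ref{main} (1) in \S \ref{vanish} and \S \ref{nonvanish},
and part (2) in \S \ref{down}.
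The translation in \S \ref{translate} is purely combinatorial.

\subsection{Finding a predecessor}\label{find}
Let $\tau$ be a finite-dimensional $\cl{K}$-stable subspace of a unitary representation $\Pi$,
and let $P$ be the orthogonal projection onto $\tau$.
Call $\tau$ \emph{positive} in $\Pi$ if the operator $P\Pi(y)P$ on $\tau$ is positive definite
for every $y \in \exp(\pp_0)$.
Positivity passes to tensor products and to $\cl{K}$-stable subspaces.
By Theorem \ref{FJ}, the lowest $\cl{K}$-type of $\pi(x)$ is positive.

\begin{lem}\label{fock}
Each $\sigma_f$ is positive in $\omega$, and the matrix coefficients of $\omega$ decay exponentially.
\end{lem}
\begin{proof}
Each element of $\exp(\pp_0)$ is $K$-conjugate to some
$a_t = \exp \sum_{i \leq \min\{p,q\}} t_i(E_{i,p+i}+E_{p+i,i})$.
The $i$-th copy of $\SU(1,1)$ acts only on $\C[z_i,z'_i]$,
with raising and lowering operators proportional to $z_iz'_i$ and $\partial^2/\partial z_i\partial z'_i$.
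It preserves $\deg_{z_i}-\deg_{z'_i}$, and $z_i^b$ is a lowest weight vector of weight $b+1$.
So $P\omega(a_t)P$ is diagonal on the monomials $z^b$ in $\sigma_f$,
with entries $\prod_i (\cosh t_i)^{-b_i-1} > 0$.
Moreover, $\C[z_i,z'_i]$ is a sum of lowest weight modules of weight at least $1$,
whose matrix coefficients are $O(e^{-|t_i|})$.
\end{proof}

Let $x$ be a signed sequence in which every block has at most two terms.
Define $x' = ((\lam'_i,\ep'_i))$ as follows:
\begin{itemize}
\item
each block of the form $(a,+1),(a,-1)$ is replaced by $(a-\half{1},-1),(a-\half{1},+1)$,
and we call it \emph{switched};
\item
every other term $(\lam_i,\ep_i)$ is replaced by $(\lam_i-\half{\ep_i},\ep_i)$.
\end{itemize}

\begin{prop}\label{step}
The list $x'$ is a signed sequence, and $\pi(x)$ is a quotient of $\pi(x') \otimes \omega$.
\end{prop}
\begin{proof}
Each $\lam_i$ moves by $\half{1}$.
The two terms of a block either remain a block with opposite signs or move apart in the correct order.
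If $\lam_i > \lam_{i+1}$, then $\lam'_i \geq \lam'_{i+1}$.
Equality requires $\lam_i$ to move down and $\lam_{i+1}$ to move up.
In that case $\ep'_{i+1} = -1$, and $\ep'_i = +1$ because $i$ is the last index of its block.
So $x'$ is a signed sequence.

Let $\tau$ and $\tau'$ be the lowest $\cl{K}$-types of $\pi = \pi(x)$ and $\pi(x')$,
with highest weights $\Lam$ and $\Lam'$.
By \eqref{LKT}, $\Lam'_i = \Lam_i-\half{\ep_i}$ outside the switched blocks.
For a switched block at $a$ with indices $i,i+1$, put
$c = \half{1}(\sum_{j<i}\ep_j - \sum_{j>i+1}\ep_j)$, which is the same for $x$ and $x'$.
The entries at its positive and its negative term are
\[
(a+c+\half{1},\ a-c-\half{1}) \quad \text{for $\Lam$}, \qquad
(a+c-1,\ a-c) \quad \text{for $\Lam'$}.
\]
Thus the highest weight of $\tau' \otimes \sigma_0$ is obtained from that of $\tau$ by subtracting $1$
from one $\U(p)$-entry for each switched block.
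Such an entry exceeds the next $\U(p)$-entry by at least $1$.
This follows from \eqref{gap}, since $i' \geq i+2$ and $\lam_{i'} \leq a-1$.
By Pieri's rule, $\tau \subset \tau' \otimes \sigma_f$, where $f$ is the number of switched blocks.
Hence $\tau$ is positive both in $\Pi = \pi(x') \otimes \omega$ and in $\pi$.

Choose orthonormal bases $(u_i)$ and $(v_i)$ of these two copies of $\tau$
which correspond under a $\cl{K}$-isometry.
Let $A_\Pi(g)$ and $A_\pi(g)$ be the matrices of $P\Pi(g)P$ and $P\pi(g)P$ in these bases.
The function $\tr(A_\Pi(g)A_\pi(g)^*)$ is right $\cl{K}$-invariant.
On $\exp(\pp_0)$ it is the trace of a product of two positive definite matrices.
So it is positive everywhere.
Now consider
\[
B_j(u,v) = \int_{\cl{G}} \pair{\Pi(g)u,u_j}\, \overline{\pair{\pi(g)v,v_j}}\, dg
\qquad (u \in \Pi,\ v \in \pi).
\]
Since $\pi$ and $\pi(x')$ are tempered, Lemma \ref{fock} bounds the integrand by
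$\Xi(g)^2$ times an exponentially decaying function, where $\Xi$ is Harish-Chandra's spherical function.
So the integral converges absolutely for all $u$ and $v$, and $B_j$ is a $(\g,\cl{K})$-invariant sesquilinear form.
As
\[
\sum_{i,j} B_j(u_i,v_i) = \int_{\cl{G}} \tr(A_\Pi(g)A_\pi(g)^*)\, dg > 0,
\]
some $B_j$ is nonzero.
Since $\pi$ is admissible, this form gives a nonzero homomorphism $\Pi \rightarrow \pi$.
\end{proof}

\subsection{Vanishing}\label{vanish}
In this subsection and the next, $m \geq n$.
The condition in Theorem \ref{main} (1) is
\begin{equation}\label{cond}
n-S \leq r_j \leq R \quad \text{for every $w$-visible $j$}.
\end{equation}

\begin{prop}\label{nec}
If $\Theta_{R,S}(\pi) \neq 0$, then \eqref{cond} holds.
\end{prop}
\begin{proof}
Passing to $\pi^\vee$ exchanges the two inequalities, so we prove only the first.
Let $j$ be visible.
Put $a = \min\{w, \lam_j-\half{1}\}$ if $\lam_j > \lam_{j+1}$, and $a = \lam_j$ otherwise.
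Then $|a| \leq w$.
By Theorem \ref{paul}, $\pi \otimes {\det}^{-a}$ is a quotient of some $\omega_{R_0,S_0}$
with $R_0 \leq r_j$ and $R_0+S_0 \geq n-1$.
So we have surjections
\[
\omega_{R+S_0,S+R_0} = \omega_{R,S} \otimes \overline{\omega_{R_0,S_0}}
\twoheadrightarrow \pi \otimes \pi^\vee \otimes {\det}^a \twoheadrightarrow {\det}^a.
\]
If $r_j < n-S$, then $S+R_0 \leq n-1$, and
\[
(R+S_0)-(S+R_0) \geq (m+n-1)-2(n-1) = 2w+1 > 2|a|.
\]
This contradicts Proposition \ref{char}.
\end{proof}

\subsection{Non-vanishing}\label{nonvanish}
\begin{prop}\label{suf}
If \eqref{cond} holds, then $\Theta_{R,S}(\pi) \neq 0$.
\end{prop}
\begin{proof}
We use induction on $m$, for all $n \leq m$ at once.
The case $n=0$ is trivial.

Suppose first that both bounds in \eqref{cond} are attained.
By Proposition \ref{nec}, $(R,S)$ is then the only signature of dimension $m$ whose lift can be nonzero.
Some lift of dimension $m$ is nonzero,
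by the tower property and the inequality $\min\{m_+,m_-\} \leq n+1$ from Theorem \ref{CR}.
So we are done.
Otherwise, replacing $\pi$ by $\pi^\vee$ and exchanging $R$ and $S$ if necessary, we may assume that
\begin{equation}\label{slack}
r_j \leq R-1 \quad \text{for every $w$-visible $j$}.
\end{equation}
In particular $m>n$.

Next we use parabolic induction.
Let $\pi_0$ be obtained from $\pi$ by deleting either one character $\xi_i$
or two terms of $x$ with $\lam_i = \lam_{i+1}$.
Then $\pi_0$ satisfies \eqref{cond} for $(R-1,S-1)$, with the same $w$.
Indeed, all heights $r_j$ drop by one.
In the second case the index $i$ disappears and the indices $i \pm 1$, which have equal heights, merge.
If the merged index is visible, then one of $i \pm 1$ was visible, because $\lam_i<w$ or $\lam_i>-w$.
By the induction hypothesis and Proposition \ref{IP},
some constituent of the representation induced from $\pi_0$ in Theorem \ref{KZ} has a nonzero lift to $\U(R,S)$.
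If $d>0$, or if a block has at least three terms, we can choose $\pi_0$ so that this induced representation is $\pi$.
If $d=0$ and some two-term block gives an $x^*$ which violates \eqref{cond},
then Proposition \ref{nec} excludes $\pi(x^*)$, so the constituent is again $\pi$.

There remains the case where $\pi = \pi(x)$, all blocks have at most two terms,
and every $x^*$ satisfies \eqref{cond}.
We claim that $\pi(x')$ satisfies \eqref{cond} for $(R-1,S)$.
Let $j$ be $(w-\half{1})$-visible for $x'$.
Each $\lam_i$ has moved by $\half{1}$, so $j$ is $w$-visible for $x$, and hence for every $x^*$.
The height $r'_j$ for $x'$ equals $r_j$, unless $j,j+1$ is a switched block.
In that case $r'_j = r_j-2$ is the height of $j$ in the corresponding $x^*$.
Either way $n-S \leq r'_j \leq r_j$, and the claim follows from \eqref{slack}.
By the induction hypothesis and Proposition \ref{step}, we obtain surjections
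\[
\omega_{R,S} = \omega_{R-1,S} \otimes \omega \twoheadrightarrow \pi(x') \otimes \omega \twoheadrightarrow \pi. \qedhere
\]
\end{proof}

This proves Theorem \ref{main} (1), which coincides with (2) when $m=n$.

\subsection{Going-down towers}\label{down}
Let $m = n-2w < n$, and write $r^\pm = r^\pm(w)$.
By Theorem \ref{main} (1), the nonzero lifts of dimension $n+2w$ are those to $\U(R',S')$ with
$r^+ \leq R' \leq r^-+2w$.
Consecutive values of $R'$ give different classes of $R'-S'$ modulo $4$.
By the tower property and the conservation relation,
\begin{align*}
\text{some lift of dimension $m$ is nonzero}
&\iff \min\{m_+,m_-\} \leq n-2w \\
&\iff \max\{m_+,m_-\} \geq n+2w+2 \\
&\iff r^+ = r^-+2w.
\end{align*}
In this case, $\Theta_{R,S}(\pi) \neq 0$ implies $\Theta_{R+2w,S+2w}(\pi) \neq 0$.
Hence $R+2w = r^+$, that is, $(R,S) = (r^-(w),s^-(w))$.
This completes the proof of Theorem \ref{main}. \qed

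\subsection{Translation into $L$-parameters}\label{translate}
By \eqref{LLC}, $\mu(\alpha)$ is the size of the block at $\alpha$, and $\ep(\alpha)$ is its first sign.
Moreover, $\eta(\alpha) = -\eta(\alpha-1)$ means that the two signs at the junction of these blocks are equal.

We first describe the middle of the path.
For $a \in L+\half{1}$, let $(r(a),s(a)) = (r_j,s_j)$, where $\lam_j > a > \lam_{j+1}$.
Counting block by block gives
\[
r(a) = v + \#\{\alpha\ |\ \text{$\mu(\alpha)$ is odd and $\ep(\alpha)(\alpha-a)>0$}\}.
\]
Put $w_0 = |k|/2$ and $k_+ = \max\{k,0\}$, so that $r+s = n-k_+$.
\begin{itemize}
\item[(a)]
If $k \geq 0$, then $\ep(\alpha)$ has a constant value $\ep_0$ on the $k$ middle blocks
(take either sign if $k=0$).
The $w_0$-visible path runs from $(r,s+k)$ at $a = \ep_0w_0$ to $(r+k,s)$ at $a = -\ep_0w_0$,
and stays between these values.
\item[(b)]
If $k=-1$, then $\mu(0)$ is even and the path is at $(r,s)$ for $a = \pm\half{1}$.
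The only other $w_0$-visible value is $(r-1,s+1)$ if $e=1$,
and $(r+1,s-1)$ if $\mu(0)>0$ and $e=0$.
There is none if $\mu(0)=0$.
\end{itemize}

\begin{lem}\label{record}
Let $T \geq k_+$ be an integer and $w = T-\half{k}$.
Then
\[
s^+(w) = s+e+\max_{\epsilon}\#\CC^\epsilon(T), \qquad r^+(w) \leq r+T+k_+-k.
\]
\end{lem}
\begin{proof}
We have $w-w_0 = T-k_+$, and $r^+(w_0) \leq r+|k|$ by (a) and (b).
So the inequality follows from Lemma \ref{range} (1).

For the equality, fix $\epsilon$ and follow $s_j$ outwards from the middle, in the direction of increasing $\epsilon\alpha$.
A term of sign $\epsilon$ is a step up, and a term of sign $-\epsilon$ is a step down.
As far as the running maximum is concerned, a block of odd size acts as one step.
A block of even size acts as a step up followed by a step down if $\ep(\alpha)=-1$, and has no effect otherwise.
So we may use instead the walk whose steps are the elements of $X \setminus \{(0,\epsilon)\}$
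with $\epsilon\alpha \geq \half{k+1}$, ordered by $\epsilon\alpha$, with $(\alpha,\epsilon)$ before $(\alpha,-\epsilon)$.
By (a) and (b), it starts at height $s+k$ if $k \geq 0$ and $\epsilon = \ep_0$, and at height $s+e$ otherwise.
In both cases this is $s+e$ plus the number of elements of $\CC^\epsilon(T)$ with $|\alpha| \leq \half{k-1}$.
The larger of the two starting heights is $s^+(w_0)$.

Definition \ref{def} (4) repeatedly erases, in either walk, a step down immediately followed by a step up.
The steps up which survive are exactly those that reach a new maximum.
Finally, $\epsilon\alpha<w$ is equivalent to $\epsilon\alpha+\half{k-1}<T$.
So the maximum of this walk within distance $w$ is $s+e+\#\CC^\epsilon(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atobe}]
Let $t \geq 1$ and $T = t+l$.
In both (1) and (2) the signature is $(R,S) = (r+2t+l+k_+-k,\ s+l)$, and $m-n = 2T-k$.
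For $l \geq k_+-1$, Lemma \ref{record} applies and $m \geq n$.
It shows that $R \geq r^+(w)$ always holds,
and that $S \geq s^+(w)$ if and only if $\#\CC^\epsilon(T) \leq l-e$ for both $\epsilon$.
The latter fails for $l = k_+-1$, since $s^+(w) \geq s^+(w_0) \geq s+k_+$.
By the tower property the lift vanishes for smaller $l$ too.
Theorem \ref{main} (1) now gives the first assertions of (1) and (2).

For the remaining assertions it is enough, by the tower property, to examine $-2 \leq l \leq 1$.
If $l=-2$, then $m<n$ and $2w = k+4$.
A nonzero lift would force equality in Lemma \ref{range} (2).
Then $\mu$ would be odd and $\eta$ would alternate on the $k+2$ inner points, against the maximality of $k$.

Let $k=-1$.
For $l=-1$ and $l=0$ we have $w=w_0$.
By (b) and Theorem \ref{main}, $\Theta_{r,s-1}(\pi) \neq 0$ if and only if $\mu(0)>0$ and $e=0$,
while $\Theta_{r+1,s}(\pi) \neq 0$ if and only if $e=0$.
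For $l=1$, the blocks at $0$ and $\pm1$ each have an endpoint at $(r,s)$.
So $r^+(\half{3}) \leq r+1$ and $s^+(\half{3}) \leq s+1$, whence $\Theta_{r+2,s+1}(\pi) \neq 0$.

Let $k \geq 0$.
By (a), $(r^-(w_0),s^-(w_0)) = (r,s)$, so $\Theta_{r,s}(\pi) \neq 0$.
By Lemma \ref{range} (1), each of $r^-$ and $s^-$ drops by at most one from $w_0$ to $w_0+1$.
Hence $\Theta_{r-1,s-1}(\pi) \neq 0$ if and only if equality holds in Lemma \ref{range} (2) for $w = w_0+1$.
This means that $\mu(\pm\half{k+1})>0$ and that $\eta$ alternates on $\{|\alpha| \leq \half{k+1}\}$.
The maximality of $k$ then forces one of these two multiplicities to be even.
\end{proof}

\appendix
\section{Positivity of the lowest $K$-type}\label{app}
The following theorem is due to Flensted-Jensen \cite{FJ} for discrete series;
see \cite{S1}, \cite{S2} for more general representations.
The integral formula in the proof is his.
We derive it directly, in a way that includes the limits.

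\begin{thm}\label{FJ}
Let $\tau$ be the lowest $\cl{K}$-type of $\pi = \pi(x)$, and put $A(g) = P\pi(g)P \in \mathrm{End}(\tau)$.
Then $A(y)$ is positive definite for every $y \in \exp(\pp_0)$.
\end{thm}
\begin{proof}
After a twist by ${\det}^{1/2}$, which is trivial on $\exp(\pp_0)$, we may assume that $\pi$ factors through $G$.
We realize $G$ using $\diag(\ep_1, \dots, \ep_n)$, so that $K = G \cap \U(n)$
and $\exp(\pp_0)$ consists of positive definite matrices.
Put $\gamma = \lam+\rho = \Lam+2\rho_c \in \Z^n$.
Let $D_i(g)$ be the principal minor of $g \in \GL_n(\C)$ on the indices $i, \dots, n$, with $D_{n+1}=1$, and put
\[
F(g) = \prod_{i=1}^n \bigl(D_i(g)/D_{i+1}(g)\bigr)^{\gamma_i}, \qquad
I(g) = \int_K F(kgk^{-1})\, dk.
\]
These functions are holomorphic near $1$.
On positive definite matrices they are real analytic and positive.
We have $F(n_+ t n_-) = t^\gamma$ for $t$ diagonal and $n_+$, $n_-$ upper and lower unitriangular.

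We first show that
\begin{equation}\label{trace}
\tr A(g) = \dim\tau \cdot I(g) \quad \text{for $g \in G$ near $1$}.
\end{equation}
Let $\overline{\bb}$ be the lower triangular Borel subalgebra.
Let $M = U(\g) \otimes_{U(\overline{\bb})} \C_\gamma$, with generator $v_0$, and put $M_K = U(\kk)v_0$.
Let $\Gamma$ be the derived Zuckerman functor from the diagonal torus to $K$, in the middle degree.
We use three standard facts:
\begin{itemize}
\item $\pi = \Gamma(M)$ (\cite[\S XI.8]{KV});
\item the image of the bottom layer map $\Gamma(M_K) \rightarrow \Gamma(M)$ is $\tau$ (\cite[Theorem 5.80]{KV});
\item an element $u \in U(\g)^K$ acts on $\Gamma(M)$ by $\Gamma$ applied to the $\kk$-endomorphism $u$ of $M$ (\cite[\S 6.3]{W}).
\end{itemize}
Such a $u$ maps $v_0$ to a multiple of itself, and the multiple is $(uF)(1)$ by the Poincar\'e--Birkhoff--Witt theorem.
So $u$ acts on $M_K$, and therefore on $\tau$, by the scalar $(uF)(1) = (uI)(1)$.
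Both sides of \eqref{trace} are analytic and invariant under conjugation by $K$.
Their Taylor series at $1$ are thus determined by $U(\g)^K$, and \eqref{trace} follows.

Next let $v$ be a unit highest weight vector of $\tau$.
For $y \in \exp(\pp_0)$, put
\[
A'(y) = \int_K F(kyk^{-1})\, \tau(k)^{-1}P_v\tau(k)\, dk,
\]
where $P_v$ is the orthogonal projection onto $\C v$.
This operator is positive definite, since $F(kyk^{-1})>0$ and the vectors $\tau(k)^{-1}v$ span $\tau$.
Fix $h \in K_\C$, and define a function on $K_\C$ by
\[
f(g) = F(gyg^*)\, \|\tau(h)\tau(g)^{-1}v\|^2.
\]
If $b \in K_\C$ is upper triangular with positive diagonal $t$, then
$f(bg) = t^{2\gamma-2\Lam}f(g) = t^{4\rho_c}f(g)$.
The factor $t^{4\rho_c}$ is the modulus character of the Borel subgroup of $K_\C$.
Hence $\int_K f(kh)\, dk = \int_K f(k)\, dk$, which says that
\begin{equation}\label{change}
I(hyh^*) = \tr\bigl(\tau(h)A'(y)\tau(h)^*\bigr).
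\end{equation}

Finally, let $y$ be near $1$.
By \eqref{trace}, $\dim\tau \cdot I(h_1yh_2) = \tr(\tau(h_1)A(y)\tau(h_2))$ for $h_1,h_2 \in K$ near $1$.
By holomorphy this persists for $h_1,h_2 \in K_\C$ near $1$.
Taking $(h_1,h_2) = (h,h^*)$ and comparing with \eqref{change},
we find that $A(y)-\dim\tau \cdot A'(y)$ has trace zero against $\tau(h^*h)$ for all $h$ near $1$.
These operators span $\mathrm{End}(\tau)$, by holomorphy and the irreducibility of $\tau$.
So $A(y) = \dim\tau \cdot A'(y)$ near $1$, and hence on all of $\exp(\pp_0)$ by analyticity.
\end{proof}

\begin{thebibliography}{GQT}
\bibitem[At]{At}
H.~Atobe, \emph{On the non-vanishing of theta liftings of tempered representations of $\U(p,q)$},
Adv. Math. \textbf{363} (2020), 106984. Numbering refers to arXiv:1610.07794.

\bibitem[BP]{BP}
R.~Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case},
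Ast\'erisque \textbf{418} (2020).

\bibitem[FJ]{FJ}
M.~Flensted-Jensen, \emph{Discrete series for semisimple symmetric spaces},
Ann. of Math. \textbf{111} (1980), 253--311.

\bibitem[GQT]{GQT}
W.~T.~Gan, Y.~Qiu and S.~Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula},
Invent. Math. \textbf{198} (2014), 739--831.

\bibitem[HL]{HL}
M.~Harris and J.-S.~Li, \emph{A Lefschetz property for subvarieties of Shimura varieties},
J. Algebraic Geom. \textbf{7} (1998), 77--122.

\bibitem[He]{He}
H.~He, \emph{On the Gan--Gross--Prasad conjecture for $\U(p,q)$},
Invent. Math. \textbf{209} (2017), 837--884.

\bibitem[I]{I}
A.~Ichino, \emph{Theta lifting for tempered representations of real unitary groups},
Adv. Math. \textbf{398} (2022); arXiv:2008.06174.

\bibitem[J]{J}
F.~Januszewski, \emph{Continuity and non-vanishing of cohomologically induced functionals},
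arXiv:2612.49121.

\bibitem[KV]{KV}
A.~W.~Knapp and D.~A.~Vogan, Jr., \emph{Cohomological induction and unitary representations},
Princeton University Press, 1995.

\bibitem[KZ]{KZ}
A.~W.~Knapp and G.~J.~Zuckerman, \emph{Classification of irreducible tempered representations of semisimple groups I, II},
Ann. of Math. \textbf{116} (1982), 389--501.

\bibitem[Ku1]{Ku1}
S.~S.~Kudla, \emph{On the local theta-correspondence},
Invent. Math. \textbf{83} (1986), 229--255.

\bibitem[Ku2]{Ku2}
S.~S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs},
Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[Li]{Li}
J.-S.~Li, \emph{Theta lifting for unitary representations with nonzero cohomology},
Duke Math. J. \textbf{61} (1990), 913--937.

\bibitem[MR]{MR}
C.~M{\oe}glin and D.~Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques non quasi-d\'eploy\'es},
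Pacific J. Math. \textbf{299} (2019), 53--88.

\bibitem[P1]{P1}
A.~Paul, \emph{Howe correspondence for real unitary groups},
J. Funct. Anal. \textbf{159} (1998), 384--431.

\bibitem[P2]{P2}
A.~Paul, \emph{First occurrence for the dual pairs $(\U(p,q),\U(r,s))$},
Canad. J. Math. \textbf{51} (1999), 636--657.

\bibitem[P3]{P3}
A.~Paul, \emph{Howe correspondence for real unitary groups II},
Proc. Amer. Math. Soc. \textbf{128} (2000), 3129--3136.

\bibitem[S1]{S1}
B.~Sun, \emph{Eisenstein integrals for theta stable parabolic subalgebras},
arXiv:math/0403440.

\bibitem[S2]{S2}
B.~Sun, \emph{Positivity of matrix coefficients of representations with real infinitesimal characters},
Israel J. Math. \textbf{170} (2009), 395--410.

\bibitem[SZ]{SZ}
B.~Sun and C.-B.~Zhu, \emph{Conservation relations for local theta correspondence},
J. Amer. Math. Soc. \textbf{28} (2015), 939--983.

\bibitem[W]{W}
N.~R.~Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

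\bibitem[X]{X}
H.~Xue, \emph{Bessel models for real unitary groups: the tempered case},
Duke Math. J. \textbf{172} (2023), 995--1031.
\end{thebibliography}

\end{document}
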